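# Exact mobility edges and eigenvalue distribution of the non-Hermitian SSH model with slowly varying quasi-periodic disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the non-Hermitian Su-Schrieffer-Heeger (SSH) chain with on-site potentials $Ve^{\pm 2\pi i\alpha n^v}$ in the thermodynamic limit. We obtain its Lyapunov exponent throughout the complex plane and prove that its eigenvalue distribution converges to a measure carried by curves. In the regime where the mobility edges had been described as blurred, they are sharp, and new ones appear on both the real and the imaginary axis. The exponent is positive everywhere exactly when $t-\lambda<V<2\lambda$ or $V>2t$, so delocalization can be reentrant. We also show that an imaginary Berry phase confines the states of the previously known extended window to a vanishing fraction of the chain.

## I. Introduction

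A mobility edge separates extended from localized states. Uncorrelated disorder does not produce one in one dimension, but the slowly varying potential $V\cos(\pi\alpha n^v)$ with $0<v<1$ does [1]. Its edges are found by freezing the phase and intersecting the bands of the resulting periodic chains. For the Hermitian continuum version, Simon and Zhu proved that the Lyapunov exponent is the average of the frozen exponents at almost every energy [2].

Tang and He [3] applied this "energy matching" to a non-Hermitian SSH chain, and a similar approximation was later used for network models [4]. Tang and He predicted extended states for $2\lambda+V<|E|<2t-V$. They described the edges as sharp for $V\le2\lambda$, blurred for $2\lambda<V<2t$, and absent beyond. Their argument is heuristic, and they note that it becomes inaccurate when the frozen bands are complex.

Two recent works explain why freezing fails for complex potentials. Klopp and Oltman [5] derived a quantization condition with four competing exponentials for the discrete Mathieu operator with nonreal coupling on one period. Shapiro [6] treated potentials $V(n/N)$ with monotone imaginary part. He proved that the frozen logarithmic potential must be lowered by twice the smallest of four tunnelling actions. In his setting the two frozen solutions exchange dominance once. For several exchanges his result is conditional on a non-resonance hypothesis.

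Neither work covers the chain of Ref. [3]. There the number of exchanges grows like $L^v$, the phase is nonlinear, and the effective coupling depends on the energy. We prove a four-action formula for this chain with no additional hypothesis. The local step uses the complex WKB method of Buslaev and Fedotov [7] and a periodic Wronskian, as in Refs. [5,6]. The new ingredients are the control of unboundedly many exchanges, an argument that eliminates the open boundaries, the resulting phase diagram, and a bound on the eigenvectors.

Section II defines the model. Section III determines the Lyapunov exponent, the eigenvalue distribution and the mobility edges, and bounds the inverse participation ratio (IPR). Section IV evaluates the winding number, and Section V concludes.

## II. The slowly varying quasi-periodic non-Hermitian SSH model

The chain has $L=2N$ sites and open ends. Its eigenvalue equation $H\psi=E\psi$ reads

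$$
\begin{aligned}
t_1\psi_{n,B}+t_2\psi_{n-1,B}&=(E-Ve^{i\phi_n})\psi_{n,A},\\
t_1\psi_{n,A}+t_2\psi_{n+1,A}&=(E-Ve^{-i\phi_n})\psi_{n,B}.
\end{aligned}
$$

Here $t_1=t-\lambda$, $t_2=t+\lambda$, $\phi_n=\phi(n)$ and $\phi(z)=2\pi\alpha z^v$. We allow any $0\le\lambda<t$, $V>0$, $\alpha>0$ and $0<v<1$, and put $\tau=t_1t_2$.

The vector $\Psi_n=(\psi_{n,A},\psi_{n-1,B})^T$ satisfies $\Psi_{n+1}=T(\phi_n)\Psi_n$, where

$$
T(\phi)=\frac1\tau\begin{pmatrix}(E-Ve^{i\phi})(E-Ve^{-i\phi})-t_1^2&-t_2(E-Ve^{-i\phi})\\ t_2(E-Ve^{i\phi})&-t_2^2\end{pmatrix}.
$$

This matrix has determinant one and half-trace

$$
w(\phi)=\xi-\Lambda\cos\phi,\qquad \xi=\frac{E^2+V^2-t_1^2-t_2^2}{2\tau},\qquad \Lambda=\frac{EV}{\tau}.
$$

With $T_{p,q}=T(\phi_q)\cdots T(\phi_{p+1})$, we have $\det(E-H)=\tau^N(T_{0,N})_{11}$. As usual, we call an energy of the spectrum extended if its Lyapunov exponent vanishes, and localized otherwise.

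## III. Mobility edges of the non-Hermitian SSH model

### A. The exact Lyapunov exponent

Let $\langle\cdot\rangle$ be the mean over a period. Define

$$
\rho(w)=|\mathrm{Im}\arccos w|,\qquad \sigma(w)=\mathrm{sgn}(\mathrm{Im}\,w)\,\rho(w).
$$

The eigenvalues of $T$ have moduli $e^{\pm\rho(w)}$. Away from the real cuts $|w|\ge1$, $\sigma=-\mathrm{Im}\arccos w$ is harmonic, with the principal branch of arccos. We also need the dual function

$$
\tilde w(k)=\frac{\xi-\cos k}{\Lambda}=\frac{E^2+V^2-s^2}{2EV},\qquad s=|t_1+t_2e^{ik}|\in[2\lambda,2t].
$$

Since $\rho(w)=\langle\log|2w-2\cos k|\rangle_k$, the frozen exponent is

$$
\gamma_0(E)=\langle\rho(w)\rangle=\log|\Lambda|+\langle\rho(\tilde w)\rangle. \tag{1}
$$

A direct calculation gives

$$
\mathrm{Im}\,w=\frac{\mathrm{Im}E}{\tau}(\mathrm{Re}E-V\cos\phi),\qquad
\mathrm{Im}\,\tilde w=\frac{\mathrm{Im}E}{2V|E|^2}\,(|E|^2+s^2-V^2). \tag{2}
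$$

Hence the nonreal frozen bands lie in the closure of

$$
\Omega=\{E\notin\mathbb R:\ V^2-4t^2<|E|^2<V^2-4\lambda^2\}.
$$

For $E\in\Omega$ we have $\xi=\cos k_*+\Lambda\cos\phi_*$, where $\phi_*,k_*\in(0,\pi)$ are given by

$$
\cos\phi_*=\frac{\mathrm{Re}E}{V},\qquad \cos k_*=\frac{V^2-|E|^2-t_1^2-t_2^2}{2\tau}.
$$

Introduce the four actions

$$
a_0=\int_0^{\phi_*}\!\rho(w)\,d\phi,\quad a_1=\int_{\phi_*}^{\pi}\!\rho(w)\,d\phi,\quad
b_0=\int_0^{k_*}\!\rho(\tilde w)\,dk,\quad b_1=\int_{k_*}^{\pi}\!\rho(\tilde w)\,dk,
$$

and set

$$
\gamma=\gamma_0-\frac2\pi\min(a_0,a_1,b_0,b_1)\ \text{ in }\Omega,\qquad \gamma=\gamma_0\ \text{ elsewhere}. \tag{3}
$$

Put $g=\langle\sigma(w)\rangle$ and $\tilde g=\langle\sigma(\tilde w)\rangle$. By Eqs. (1) and (2), for every nonreal $E$,

$$
\gamma=\max\{\,|g|,\ \log|\Lambda|+|\tilde g|\,\}. \tag{4}
$$

Equation (3) has the form found in Ref. [6], and the four branches of Eq. (4) are the growth rates of Ref. [5].

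Let $\mathcal C\subset\Omega$ be the set where the minimum in Eq. (3) is attained more than once. Let $\mathcal N=\mathbb R\cup\partial\Omega\cup\mathcal C$ and $Z=\{\gamma=0\}$, and note that $Z\subset\mathcal N$.

**Theorem 1.**

(a) If $E\notin\mathcal N$, then $\log\|T_{p,q}\|=(q-p)\gamma(E)+o(N)$ uniformly in $0\le p\le q\le N$.

(b) The normalized eigenvalue counting measure $\mu_N$ of $H$ converges weakly to $\mu=\Delta\gamma/4\pi$, which is independent of $\alpha$ and $v$. Moreover $\mathcal C\cup Z\subset\operatorname{supp}\mu\subset\mathbb R\cup\mathcal C$.

(c) We have $N^{-1}\log\|T_{0,N}\|\le\gamma+o(1)$ locally uniformly in $\mathbb C$, and $N^{-1}\log\|T_{0,N}\|\to\gamma$ in $L^1(\mu)$.

Part (c) identifies $\gamma$ as the Lyapunov exponent on the spectrum itself. It also shows that eigenvectors whose eigenvalues approach $Z$ satisfy $\|\Psi_n\|/\|\Psi_1\|=e^{o(L)}$ along the whole chain.

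**Lemma 1.** The function $\gamma$ is continuous on $\mathbb C$ and harmonic off $\mathbb R\cup\mathcal C$. The set $\mathcal C$ lies on a locally finite union of analytic arcs in $\Omega$, so $\mathcal N$ has zero area.

*Proof.* For continuity, the minimum in Eq. (3) must tend to zero at $\partial\Omega$. At a nonreal boundary point $k_*\to0$ or $\pi$, so exactly one action tends to zero.

At a real boundary point with $|\Lambda|\le1$, the segment $w([0,\pi])$ has length at most 2 and contains $w(\phi_*)\in[-1,1]$. It can leave $[-1,1]$ on one side only, so $a_0$ or $a_1$ tends to zero. For $|\Lambda|\ge1$ the same argument applies to $\tilde w$.

The function $g$ is harmonic in $\Omega$, and $\tilde g$ is harmonic off $\mathbb R$, because their integrands avoid the cuts. Equation (4) then gives the harmonicity of $\gamma$.

It remains to show that the four functions $\pm g$ and $\log|\Lambda|\pm\tilde g$ are distinct on each half of $\Omega$. Under $E\to-\bar E$, $g$ is odd, while $\tilde g$ and $|\Lambda|$ are even. Also $\tilde g\ne0$ near the outer circle. So it suffices to prove $g\not\equiv0$.

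At a real boundary point, $|g|$ tends to the difference between the contributions to $\gamma_0$ from $w>1$ and from $w<-1$. Since $w$ is distributed symmetrically about $\xi$, this difference is nonzero if $\gamma_0>0$ and $\xi\ne0$. Such points exist just below $\sqrt{V^2-4\lambda^2}$, unless $\lambda=0$ and $V\le t$. In that case, expansion at $E=0$ gives $g=C\,\mathrm{Im}E^2+O(|E|^4)$ with $C=V^2/[4\tau^2\sin^3k_*(0)]>0$. ∎

### B. Growth of the transfer matrices

We now prove Theorem 1(a). Near a large real $z_0$, put $h=\phi'(z_0)$. On $|z-z_0|\le C/h$,

$$
\phi(z)=\phi(z_0)+h(z-z_0)+o(1),\qquad \phi'(z)=h(1+o(1)).
$$

We write $X\approx e^{S/h}$ if $h\log X\to S$, and $X\lesssim e^{S/h}$ if $\limsup h\log X\le S$.

Consider a product of successive matrices $T(\phi(z))$ along a horizontal segment $I$ of the $\phi$ plane on which $w\ne\pm1$. In a smooth eigenbasis each factor is diagonal up to $O(h)$. This gives two standard facts.

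- **(H1)** The product and its inverse have norm $\lesssim\exp(h^{-1}\int_I\rho)$.
- **(H2)** If $\rho>0$ on $I$, a vector within angle $O(h)$ of the expanding eigenvector stays so, and grows by $\approx\exp(h^{-1}\int_I\rho)$. The same holds backwards for the contracting eigenvector.

The growth rate in (H2) persists when $\rho$ vanishes only at the endpoints, by applying (H1) to short end pieces.

For nonreal $E\notin\bar\Omega$, $\rho>0$ on the whole real line, and these facts already prove (a). From now on let $E\in\Omega$. We need exact solutions of

$$
u(z+1)=T(\phi(z))u(z) \tag{5}
$$

at complex $z$. The next lemma adapts the construction of Ref. [7] to our nonlinear phase.

**Lemma 2.** Suppose $\mathrm{Im}\,w\ne0$ on a fixed vertical segment $\mathrm{Re}\,\phi=\phi(z_0)\bmod2\pi$, $|\mathrm{Im}\,\phi|\le Y$, and let $k=\arccos w$. For small $h$, Eq. (5) has a solution holomorphic for $|\mathrm{Im}\,z|<Y/h$, $\mathrm{Re}\,z>1$ with the following behavior on $0<\mathrm{Re}(z-z_0)<2$. Its direction is within $O(h)$ of the eigenvector of $e^{-ik}$, and

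$$
\|u(z)\|=e^{O(1)}\Big|\exp\Big(-i\int_{z_0}^zk\,dz\Big)\Big|.
$$

*Proof.* Translate $z_0$ to 0. Let $R_j$ be the rectangle $0<\mathrm{Re}\,z<j$, $|\mathrm{Im}\,z|<Y/h$. On $R_2$ we have $\epsilon\le\mathrm{Re}\,k\le\pi-\epsilon$ for some $\epsilon>0$. Put $G(z)=\exp(2i\int_0^zk\,dz)$.

For $f$ bounded and holomorphic on $R_1$, we first solve

$$
y(z+1)-\frac{G(z+1)}{G(z)}\,y(z)=f(z). \tag{6}
$$

Put $F(z)=f(z)/G(z+1)$, and for $0<x<1$ let

$$
\Phi_x(z)=\int_{x-iY/h}^{x+iY/h}\frac{F(\zeta)\,d\zeta}{1-e^{2\pi i(z-\zeta)}}.
$$

Define $y_x$ as $\Phi_x-F(z)$, $\Phi_x$ and $\Phi_x+F(z-1)$ for $\mathrm{Re}\,z$ in $(0,x)$, $(x,x+1)$ and $(x+1,2)$ respectively. By the Plemelj formula $y_x$ is holomorphic on $R_2$, and $y_x(z+1)-y_x(z)=F(z)$. Thus $y=G\int_0^1y_x\,dx$ solves Eq. (6).

The kernel $G(z)/[G(\zeta+1)(1-e^{2\pi i(z-\zeta)})]$ is $O(e^{-2\epsilon|\mathrm{Im}(z-\zeta)|})$ apart from simple poles, which are integrable over the area. Hence $\|y\|_\infty\le C\|f\|_\infty$. With $G=1$ the same construction gives $\|y\|_\infty\le Ch^{-1}\|f\|_\infty$.

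In a holomorphic eigenbasis, the matrix in Eq. (5) is $\mathrm{diag}(e^{-ik},e^{ik})+O(h)$. Write the solution in this basis as $p(z)(1,y(z))^T$. Then $y$ obeys Eq. (6) with a right side $f(z,y(z))$ whose size and Lipschitz constant are $O(h)$ for $|y|\le1$. The contraction principle gives $y=O(h)$.

Next put $p=\exp(-i\int_0^zk\,dz+\chi)$. The remaining equation is $\chi(z+1)-\chi(z)=O(h)$, which has a solution $\chi=O(1)$. Finally, Eq. (5) continues $u$ horizontally. ∎

On the real line $\rho$ vanishes at $\pm\phi_*\bmod2\pi$. We call these points crossings. The construction below uses only that $T$ is entire, periodic and unimodular with half-trace $\xi-\Lambda\cos\phi$.

The operations $\phi\to\phi+\pi$ and $T\to-T$ preserve this form, and each reverses the sign of $\Lambda$. They exchange $a_0\leftrightarrow a_1$ and $b_0\leftrightarrow b_1$ respectively. So we may assume that the crossing lies in $(0,\pi)\bmod2\pi$ and that $\mathrm{Im}\,\Lambda>0$.

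Then $\mathrm{Im}\,w<0$ on the line $\mathrm{Re}\,\phi=0$, and $\mathrm{Im}\,w>0$ on $\mathrm{Re}\,\phi=\pi$. Choose $Y>|b_0-b_1|$ so large that $w\notin[-1,1]$ for $|\mathrm{Im}\,\phi|\ge Y$. Choose $\delta>0$ so small that the two signs persist within distance $\delta$ of these lines, up to height $3Y$.

Lemma 2, with height $3Y$, gives a solution $u_l$ on $\mathrm{Re}\,\phi=-\delta$ and a solution $u_r$ on $\mathrm{Re}\,\phi=\pi+\delta$. The first is expanding and the second is contracting. Put $a=\min(a_0,a_1)$ and $b=\min(b_0,b_1)$.

**Lemma 3.** At the crossing, the sine of the angle between $u_l$ and $u_r$ is $\lesssim e^{-2b/h}$. It is $\approx e^{-2b/h}$ if $b_0\ne b_1$.

*Proof.* Between the two lines, $w\in[-1,1]$ exactly on the arc $\Gamma$ given by $\varphi(k)=\arccos\tilde w(k)$, $0\le k\le\pi$. Since $\mathrm{Im}\,\varphi=-\sigma(\tilde w)$, the arc lies below the real axis for $k<k_*$ and above it for $k>k_*$.

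Off $\Gamma$, let $\kappa$ be the branch of $\operatorname{arccosh}w$ with real part $\rho$ that equals $-ik$ on the left. Continued to the right below $\Gamma$, across $w>1$, it becomes $ik$. Continued above $\Gamma$, across $w<-1$, it becomes $ik-2\pi i$.

Put $S=\int_{-\delta}^{\pi+\delta}\rho\,d\phi$. Collapse a path from $-\delta$ to $\pi+\delta$ onto the real axis and the two sides of $\Gamma$. Integration by parts gives

$$
\begin{aligned}
\mathrm{Re}\int_{\rm below}\kappa\,d\phi&=S+\mathrm{Re}\,2i\int_0^{k_*}k\,d\varphi=S-2b_0,\\
\mathrm{Re}\int_{\rm above}\kappa\,d\phi&=S+\mathrm{Re}\,2i\int_{k_*}^{\pi}(\pi-k)\,d\varphi=S-2b_1.
\end{aligned}
$$

The Wronskian $W=\det(u_l,u_r)$ is holomorphic and has period 1. On a line $\mathrm{Im}\,z=y/h$ with $Y\le|y|\le2Y$, (H2) carries $u_l$ to the right segment. There it is transverse to $u_r$. Therefore

$$
|W|\approx e^{(S-2b_0)/h}\quad(y<0),\qquad |W|\approx e^{(S-2b_1+2\pi y)/h}\quad(y>0). \tag{7}
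$$

The term $2\pi y$ comes from the shift $2\pi i$ of $\kappa$.

Expand $W=\sum_jW_je^{-2\pi ijz}$. Equation (7) at $y=\mp2Y$ gives, uniformly in $j$,

$$
|W_j|\lesssim e^{(S-2b_0-4\pi|j|Y)/h}\ \ (j\le0),\qquad |W_j|\lesssim e^{(S-2b_1-4\pi(j-1)Y)/h}\ \ (j\ge1).
$$

Only $W_0$ can then account for Eq. (7) at $y=-Y$, and only $W_1$ at $y=Y$. Hence $|W_0|\approx e^{(S-2b_0)/h}$ and $|W_1|\approx e^{(S-2b_1)/h}$.

For real $z$ it follows that $|W|\lesssim e^{(S-2b)/h}$, with $\approx$ if $b_0\ne b_1$. At the crossing, (H2) gives $\|u_l\|\|u_r\|\approx e^{S/h}$, and the lemma follows. ∎

*Proof of Theorem 1(a).* We join the crossings in the manner of the avalanche principle [8]. Let $n_j$ be the integer nearest to the crossing with $\phi\in(j\pi,(j+1)\pi)$, and let $M_j=T_{n_{j-1},n_j}$.

By (H1) and (H2), $\|M_j\|\approx e^{2a_j/h}$, where the index of $a_j$ is read mod 2. Write $M_j=O_jD_jO_j'$ with $O_j,O'_j\in SU(2)$ and $D_j=\mathrm{diag}(\|M_j\|,\|M_j\|^{-1})$. Put $r_j=|(O'_{j+1}O_j)_{11}|$. This is the sine of the angle between the leading output directions of $M_j$ and $M_{j+1}^{-1}$.

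For a unimodular $M$, the sine of the angle between $Mf$ and the leading output direction is at most $\|f\|/(\|M\|\|Mf\|)$. Apply this to $M_j$ and $u_l$, with $\epsilon_0=\int_{-\delta}^0\rho\,d\phi>0$. The norm of $u_l$ is $\lesssim e^{(a_j-\epsilon_0)/h}$ at $n_{j-1}$ and $\approx e^{(a_j+\epsilon_0)/h}$ at $n_j$. So the sine is $\lesssim e^{-2(a_j+\epsilon_0)/h}$.

The same argument applies to $M_{j+1}^{-1}$ and $u_r$. Thus $r_j$ differs from the sine in Lemma 3 by $O(e^{-2a'/h})$ for some $a'>a$.

Up to its two end factors, the long product is the product of the matrices $B_j=D_{j+1}^{1/2}O'_{j+1}O_jD_j^{1/2}$. Their entries have sizes

$$
\begin{pmatrix}r_je^{(a_0+a_1)/h}&e^{(a_{j+1}-a_j)/h}\\ e^{(a_j-a_{j+1})/h}&r_je^{-(a_0+a_1)/h}\end{pmatrix}.
$$

Since $E\notin\mathcal C$, there are two cases.

- If $b<a$ and $b_0\ne b_1$, then $r_j\approx e^{-2b/h}$. The $(1,1)$ entry is $\approx e^{\pi\gamma/h}$ and exponentially larger than the others.
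- If $a<b$ and $a_0\ne a_1$, then $r_j\lesssim e^{-2\min(a',b)/h}$. One off-diagonal entry is $\approx e^{\pi\gamma/h}$ and exponentially larger than the others. Its position alternates with $j$. Exchanging the basis vectors at every second step moves it to position $(1,1)$.

In both cases the cone $|x_2|\le|x_1|$ is invariant for large $j$. Each step multiplies $|x_1|$ by $\approx e^{\pi\gamma/h}$, which is also the size of $\|B_j\|$. Each half period contains $(\pi+o(1))/h$ cells, and the incomplete ones at the two ends contribute $O(N^{1-v})$ to the logarithm. This proves (a). ∎

### C. The eigenvalue distribution

We use the following standard result [9]. A sequence of subharmonic functions that is locally bounded above, and does not tend to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. If the limit is continuous, the subsequence exceeds it by at most $o(1)$ on compact sets.

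By (a) and Lemma 1, $\gamma$ is therefore subharmonic and the first claim of (c) holds.

Part (b) concerns a single matrix entry,

$$
U_N=\frac1N\log|(T_{0,N})_{11}|=2\int\log|E-E'|\,d\mu_N(E')-\log\tau.
$$

We must exclude that a boundary condition selects the decaying solution. Let $U\le\gamma$ be a subsequential limit of $U_N$. Near infinity, $U-\gamma$ is harmonic, nonpositive and tends to zero. So $U=\gamma$ there.

For $M=\lfloor\epsilon N\rfloor$ and $e_1=(1,0)^T$, consider the locally bounded subharmonic functions

$$
F_{\epsilon,N}=\frac1M\log\big(\|T_{0,M}e_1\|\,\|e_1^TT_{N-M,N}\|\big).
$$

Pass to subsequences along which $U_N\to U$, $F_{\epsilon,N}\to F_\epsilon$ for $\epsilon=1/3,1/4,\dots$, and $F_\epsilon\to F$ as $\epsilon\to0$. We take all these limits both in $L^1_{\rm loc}$ and almost everywhere. Fix $E\notin\mathcal N$ at which they hold.

If $U(E)=\gamma(E)$, split $T_{0,N}$ into three factors. Part (a) gives $F_\epsilon(E)=2\gamma(E)$.

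If $U(E)<\gamma(E)$, write $T_{0,N}=\|T_{0,N}\|\,xy^\dagger+O(\|T_{0,N}\|^{-1})$ with unit vectors $x,y$. Then $|x_1|$ or $|y_1|$ is at most $e^{-cN}$ for some $c>0$. In the second case $e_1$ is within $O(e^{-cN})$ of a most contracted unit vector $f$, and

$$
\|T_{0,M}f\|\le\|T_{M,N}^{-1}\|/\|T_{0,N}\|=e^{-\gamma M+o(N)}.
$$

For $2\gamma\epsilon<c$ the same bound holds for $e_1$, so $F_\epsilon(E)\le0$. The first case follows by transposition.

Thus, almost everywhere, $F=2\gamma$ where $U=\gamma$, and $F\le0$ where $U<\gamma$. On a small disc in $\{\gamma>0\}$, $F$ therefore omits an interval of values. A subharmonic function belongs to $W^{1,1}_{\rm loc}$ and cannot jump across an interval, because its truncation to that interval has zero gradient. So only one of the two alternatives occurs on each such disc.

By the maximum principle, $\{\gamma>0\}$ has no bounded component, so it is connected. Since $U=\gamma$ near infinity and $Z$ has zero area, $U=\gamma$ almost everywhere. Taking Laplacians gives $\mu_N\to\mu$.

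The upper inclusion for the support follows from Lemma 1. If $\gamma$ were harmonic near a point of $\mathcal C$, the minimum principle would force two branches of Eq. (4) to coincide. If it were harmonic near a point of $Z$, it would vanish on an open set. Both are impossible, which proves (b).

Finally, Fubini's theorem gives $\int U_N\,d\mu=\int\gamma\,d\mu_N\to\int\gamma\,d\mu$. Together with $U_N\le N^{-1}\log\|T_{0,N}\|\le\gamma+o(1)$, this completes (c). ∎

### D. Three classes of mobility edges

By Eq. (4), a nonreal energy is extended exactly when

$$
g=0\quad\text{and}\quad\log|\Lambda|+|\tilde g|\le0. \tag{8}
$$

All such energies lie in $\Omega$. On the two axes the answer is explicit.

**Theorem 2.** A real energy belongs to $Z$ if and only if $|E|\le2t-V$ and $\big||E|-V\big|\ge2\lambda$. Furthermore:

(1) For $V\le2\lambda$, $\mu$ is supported on $\mathbb R$. The set $Z$ is the window $V+2\lambda\le|E|\le2t-V$, together with $E=0$ when $V=2\lambda$.

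(2) For $2\lambda<V<2t$, $Z$ also contains a cross. Its real arm is

$$
|E|\le\min(V-2\lambda,\ 2t-V).
$$

Its imaginary arm is $Z\cap i\mathbb R=i[-\eta_c,\eta_c]$, where $\eta_c$ is the unique root in $(0,\sqrt{V^2-4\lambda^2})$ of

$$
\log\frac{\eta V}{\tau}+\Big|\Big\langle\operatorname{arsinh}\frac{V^2-\eta^2-s^2}{2\eta V}\Big\rangle\Big|=0. \tag{9}
$$

Each arm has positive $\mu$-measure.

(3) For $V>2t$, $\gamma>0$ everywhere.

Consequently, $Z$ is empty if and only if $t-\lambda<V<2\lambda$ or $V>2t$.

*Proof.* For real $E$, $\gamma_0=0$ means $w([0,\pi])\subset[-1,1]$. This is equivalent to $(|E|+V)^2\le4t^2$ and $(|E|-V)^2\ge4\lambda^2$. In case (1), $\Omega$ is empty and nothing more is needed.

In case (2), $g=0$ on the imaginary axis by symmetry. The left side of Eq. (9) is $\log|\Lambda|+|\tilde g|$ at $E=i\eta$. It is the larger of the two means

$$
\Big\langle\log\frac{R\pm X}{2\tau}\Big\rangle,\qquad X=V^2-\eta^2-s^2,\qquad R=\sqrt{X^2+4\eta^2V^2}.
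$$

The derivative of $R\pm X$ with respect to $\eta^2$ is $(2V^2-X\mp R)/R$. It is positive for $s>0$, because $2V^2-X>0$ and $(2V^2-X)^2-R^2=4V^2s^2$. So the left side of Eq. (9) is strictly increasing.

At $\eta=\sqrt{V^2-4\lambda^2}$ it equals $\gamma_0>0$. As $E\to0$, both $b_0$ and $b_1$ diverge, so $\log|\Lambda|+|\tilde g|=\gamma_0-2b/\pi\to-\infty$. This gives the unique root.

It also shows that near the origin $\gamma=|\mathrm{Im}f|$, where $f=\langle\arccos w\rangle$ is holomorphic, nonconstant and real on both axes. Hence $\mu$ has density $|f'|/2\pi$ along both arms there.

In case (3), use $\gamma\ge\Phi=\log|\Lambda|-\tilde g$, which is harmonic for $\mathrm{Im}E>0$. We have $\Phi=\langle\log|\zeta/\tau|\rangle$, where $\zeta=EVe^{-i\arccos\tilde w}$ solves

$$
\zeta^2-(E^2+V^2-s^2)\zeta+E^2V^2=0.
$$

By Eq. (2), $\zeta$ is the root of larger modulus exactly when $|E|^2<V^2-s^2$. We examine its boundary values.

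- For real $E$ with $V^2-s^2\le E^2\le V^2$, the two roots have equal modulus. So the boundary value of $\Phi$ on $[-V,V]$ is $\gamma_0$, which is positive.
- For real $|E|\ge V$, both roots have modulus at least $V^2$. Indeed, their product is at least $V^4$, their sum is positive, and the quadratic equals $s^2V^2\ge0$ at $\zeta=V^2$.
- As $E\to\infty$, $\zeta\to V^2$.

Since $V^2>\tau$, the minimum principle gives $\Phi>0$. The lower half plane follows from $\gamma(\bar E)=\gamma(E)$.

The final statement follows because $0\in Z$ for $2\lambda\le V\le2t$. ∎

Energy matching therefore gives the correct edges only for $V\le2\lambda$. Beyond that it misses the cross, which persists up to $V=2t$, although the window of Ref. [3] closes at $V=t-\lambda$. For $\lambda>t/3$, the chain localizes completely past $V=t-\lambda$, delocalizes again at $V=2\lambda$, and localizes for good past $V=2t$.

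### E. The inverse participation ratio

A uniformly extended state has $\mathrm{IPR}=\sum_j|\psi_j|^4\sim1/L$, as assumed in Ref. [3]. The states of the window $V+2\lambda<E<2t-V$ do not behave in this way. The cause is an imaginary geometric phase [10], whose mean density is

$$
\beta(E)=\frac12\Big\langle\frac{V(V-E\cos\phi)}{E^2+V^2-2EV\cos\phi}\cdot\frac{t_2+t_1\cos k}{t_1\sin k}\Big\rangle,\qquad k=\arccos w(\phi).
$$

This function is analytic in the window. It tends to $+\infty$ as $E\uparrow2t-V$, where $\sin k$ vanishes at $\phi=\pi$. Its zeros are therefore isolated.

**Theorem 3.** Let $J$ be a compact subinterval of this window on which $\beta\ne0$, and let $d=\max(1-v/2,\,v)<1$. There are a complex neighborhood of $J$ and a constant $C$ with the following property for large $L$. Every normalized eigenvector with eigenvalue in that neighborhood has, for each $R\ge1$, all but $C/R$ of its weight on at most $CRL^d$ sites. In particular, its IPR is at least a positive constant times $L^{-d}$.

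For the value $v=1/2$ used in Ref. [3], the bound is of order $L^{-3/4}$.

*Proof.* The eigenvectors of $T$ for $e^{\pm ik}$ are $(1,q_\pm)^T$, with $q_\pm=(E-Ve^{i\phi})/(t_2+t_1e^{\pm ik})$. Let $P(\phi)$ have these columns, and put $h_n=\phi'(n)$. Since $\phi''=O(h_n^2)$, one step in this basis is

$$
(1-h_nP^{-1}P')\,\mathrm{diag}(e^{ik},e^{-ik})+O(h_n^2).
$$

Because $e^{ik}\ne e^{-ik}$, a change of basis $1+h_nX(\phi_n)$ with off-diagonal $X$ removes the off-diagonal terms of order $h_n$. Up to $O(h_n^2)$, the diagonal entries then have moduli

$$
\exp\big(\pm\sigma(w)+h_nB_\pm\big),\qquad B_\pm=\mp\,\mathrm{Re}\,\frac{q_\pm'}{q_+-q_-}.
$$

The sum $B_++B_-$ is a derivative, so $\langle B_\pm\rangle=\pm\tilde\beta$ for some $\tilde\beta(E)$. For real $E$,

$$
\frac{q_+'+q_-'}{q_+-q_-}=\frac{Ve^{i\phi}}{E-Ve^{i\phi}}\cdot\frac{t_2+t_1\cos k}{t_1\sin k}+(\text{a function of }k)\,k',
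$$

which gives $\tilde\beta=\beta$. By continuity, $\tilde\beta$ is bounded away from zero near $J$.

Since $\mathrm{Re}E>V$, Eq. (2) shows that $\sigma(w)=g\,A(\phi)$, where $A$ is smooth, uniformly positive and has mean one. Divide the two components by the exponentials of periodic primitives of $B_\pm\mp\tilde\beta A$. The diagonal moduli become $e^{\pm\omega_n}$, up to $O(h_n^2)$, with

$$
\omega_n=A(\phi_n)\Theta_n,\qquad \Theta_n=g+\tilde\beta h_n.
$$

Call the new components $x_n,y_n$. Exchanging them if necessary, assume $\tilde\beta>0$. The boundary condition $\psi_{N+1,A}=0$ gives $|x_{N+1}|\asymp|y_{N+1}|$, and a bounded constant rescaling of $y$ makes the two equal.

Put $Q_n=|x_n|^2-|y_n|^2$ and $m_n=|x_n|^2+|y_n|^2\asymp\|\Psi_n\|^2$. Then $Q_{N+1}=0$ and

$$
Q_{n+1}-Q_n=\big(2\omega_n+O(\omega_n^2+h_n^2)\big)m_n. \tag{10}
$$

Let the real number $n_*$ minimize $|\Theta|$ on $[1,N+1]$. Then $\Theta_n$ has the sign of $n_*-n$, and for some $c>0$,

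$$
|\Theta_n|\ge c\,n^{v-2}\min(n,|n-n_*|),\qquad |\Theta_n|\ge c\,N^{v-2}|n-n_*|. \tag{11}
$$

Put $D=N^d$. Let $\chi_n$ be the product of $n/D-1$ truncated to $[0,1]$ and $(n_*-n)/D$ truncated to $[-1,1]$. Multiply Eq. (10) by $\chi_n$ and sum by parts. For a small enough neighborhood of $J$ the $\omega_n^2$ term is absorbed, and we obtain

$$
\sum_n|\chi_n||\Theta_n|m_n\le\frac CD+C\sum_n|\chi_n|h_n^2m_n.
$$

Terms with $Ch_n^2\le|\Theta_n|/2$ can be moved to the left. For the others, Eq. (11) gives $|n-n_*|=O(n^v)$, so $|\chi_n|h_n^2=O(n^{3v-2}/D)$. By the choice of $d$,

$$
\sum_n|\chi_n||\Theta_n|m_n=O\Big(\frac{1+N^{3v-2}}{D}\Big)=O(DN^{v-2}).
$$

If $n\ge2D$ and $|n-n_*|\ge RD$, then $|\chi_n||\Theta_n|\ge cRDN^{v-2}$. These sites therefore carry weight $O(1/R)$. The IPR bound follows by fixing a large $R$ and applying the Cauchy-Schwarz inequality. ∎

## IV. Winding numbers of the non-Hermitian SSH model

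Reference [3] defines a winding number through the substitution $V\to Ve^{i\theta/L}$. With the customary normalization and reference energy zero, it is

$$
\nu=\lim_{L\to\infty}\frac1{2\pi i}\int_0^{2\pi}\partial_\theta\log\det H\,d\theta.
$$

We evaluate it in the strongly localized phase $V>2t$.

Split $H$ into its diagonal part $H_0$ and its hopping part $H_1$. For complex $V$ with $|V|>2t$, we have $\|H_0^{-1}H_1\|\le2t/|V|<1$. So $\operatorname{tr}\log(1+H_0^{-1}H_1)$ expands into closed walks.

Each walk alternates between the sublattices, and its phases cancel as $\phi_{n+1}-\phi_n\to0$. Hence $N^{-1}\operatorname{tr}(H_0^{-1}H_1)^{2p}\to2\langle s^{2p}\rangle/V^{2p}$, and the odd traces vanish. Therefore $N^{-1}\log(\det H/V^{L})\to\langle\log(1-s^2/V^2)\rangle$ locally uniformly. Differentiation gives

$$
\nu=\Big\langle\frac{V^2}{V^2-s^2}\Big\rangle=\frac{V^2}{\sqrt{(V^2-4\lambda^2)(V^2-4t^2)}}.
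$$

This explains the singularity at $V=2t$ and the approach to 1 observed in Ref. [3]. It also shows that $\nu$ is not quantized, since it exceeds 1 at every finite $V>2t$.

## V. Conclusion

We have determined the Lyapunov exponent and the limiting eigenvalue distribution of the slowly varying non-Hermitian SSH chain for all its parameters. The frozen exponent is too large throughout $\Omega$, and the eigenvalues there condense on curves. The extended energies are given exactly by Theorem 2 and Eq. (8). They include a cross that energy matching misses, and this cross makes delocalization reentrant for $\lambda>t/3$.

Two questions remain open. Localization has been established here as positivity of the Lyapunov exponent, and we have not proved exponential decay of individual eigenvectors. Theorem 3 bounds the IPR from below only, and we have not shown that its exponent is optimal.
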